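\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{example}[prop]{Example}

\def\Irr{\mathrm{Irr}}
\def\End{\mathrm{End}}
\def\Ext{\mathrm{Ext}}
\def\Tr{\mathrm{Tr}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\PSL{\mathrm{PSL}}
\def\PSU{\mathrm{PSU}}
\def\POmega{\mathrm{P\Omega}}
\def\Sz{\mathrm{Sz}}
\def\F{\mathbb{F}}
\def\C{\mathbb{C}}
\def\Gbar{\overline{G}}

\begin{document}

\title{On finite groups without \\ diameter three subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We characterize, in group theoretic terms, the finite groups $G$ with a
subgroup whose Frobenius graph has diameter $3$.
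In particular, such a subgroup exists, of order $2$ or $3$,
whenever $G$ has a nonabelian composition factor other than $A_5$ and $A_6$.
\end{abstract}

\section{Introduction}\label{sect:intro}

Given a finite group $G$ and a subgroup $H$, join $\chi \in \Irr(G)$ to
$\varphi \in \Irr(H)$ if $\varphi$ occurs in the restriction $\chi_H$.
The resulting bipartite graph is the \emph{Frobenius graph} $\Gamma(G,H)$.
Breuer, H\'ethelyi, Horv\'ath and K\"ulshammer~\cite{BHHK} call $H$ a
\emph{diameter three subgroup} if this graph has diameter $3$,
the smallest possible value for $H \neq 1$.
They proved that $\SL(2,5)$, $\SL(2,9)$ and $6.A_6$ are the only quasisimple
groups without such a subgroup \cite[Theorem~5.1]{BHHK},
and that no supersolvable group has one \cite[Corollary~2.12]{BHHK}.
The sequel~\cite{BHKS} treats subgroups whose index is a product of two primes,
and subgroups of symmetric and alternating groups.

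Here we consider the existence question for all finite groups.
We write $O(G)$ for the largest normal subgroup of odd order,
$R(G)$ for the solvable radical,
and $G^\infty$ for the last term of the derived series of $G$,
and we set $\Gbar := G/O(G)$.
An element $x$ of prime order $p$ will be called \emph{separated} if its normal
closure has a normal subgroup of index $p$ which contains no $G$-conjugate
of $x$. Our main result, Theorem~\ref{thm:main}, states that $G$ has no diameter
three subgroup if and only if

\begin{itemize}
\item
  $\Gbar^\infty$ is a direct product of copies of $\SL(2,5)$ and $\SL(2,9)$,
\item
  each factor $\SL(2,5)$ has at most two conjugates in $\Gbar$,
  and each factor $\SL(2,9)$ is normal in $\Gbar$,
  with its two classes of elements of order $3$ not fused, and
\item
  all involutions of $G$ and all elements of odd prime order in $R(G)$
  are separated.
\end{itemize}

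The result on quasisimple groups is a special case.
Our proof does not use it, apart from its instance $\SL(2,q)$,
and needs no machine computation.
It does depend on the classification of finite simple groups,
through the list of their Schur multipliers.
The third condition is a criterion and not a list of groups.
Example~\ref{ex:cyclic} shows that, for the groups $C_p \wr C_n$,
making it explicit amounts to the cyclic covering problem of~\cite{CER}.

Section~\ref{sect:struct} relates separated elements to fixed point free
actions, Section~\ref{sect:odd} studies actions on groups of odd prime power
order, and Section~\ref{sect:inv} deals with involutions.
Section~\ref{sect:main} contains the main theorem and its consequences,
and Section~\ref{sect:examples} gives examples.

All groups are finite.
Standard facts on coprime action (see~\cite{Gor}), the odd order theorem,
and Gr\"un's lemma (the hypercentre of a perfect group equals its centre)
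are used freely.

\section{Structural properties}\label{sect:struct}

An element acts \emph{fixed point freely} on a module if it fixes no nonzero
vector; see~\cite{Zal} for a survey on such elements.
The first of the following notions is taken from~\cite[Definition~2.7]{BHHK}.

\begin{definition}
Let $x \in G$ have prime order $p$.
We call $x$ \emph{rich in $G$} if it acts fixed point freely on no irreducible
$\C G$-module.
We call $x$ \emph{separated in $G$} if $\langle x^G \rangle$ has a normal
subgroup of index $p$ which is disjoint from the conjugacy class $x^G$.
\end{definition}

By \cite[Propositions~2.2 and~2.9, Corollaries~2.6 and~2.8]{BHHK},
an element $x$ of prime order is rich if and only if
$\langle x \rangle$ is a diameter three subgroup,
and $G$ has a diameter three subgroup if and only if it has a rich element.

\begin{lem}\label{lem:basic}
Let $x \in G$ have prime order $p$.
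\begin{itemize}
\item[(i)]
  If $x$ is rich in a subgroup of $G$ then $x$ is rich in $G$.
\item[(ii)]
  Let $x \notin K \unlhd G$. If $xK$ is not rich (or is separated) in $G/K$
  then $x$ is not rich (or is separated, respectively) in $G$.
\item[(iii)]
  Let $x \in N \unlhd G$. Then $x$ is not rich in $G$ if and only if all
  elements of $x^G$ act fixed point freely on one and the same irreducible
  $\C N$-module.
\item[(iv)]
  The element $x$ is separated if and only if there are $N \unlhd G$ with
  $x \in N$ and a linear character $\lambda$ of $N$ with $\lambda(y) \neq 1$
  for all $y \in x^G$. In this case $x$ is not rich.
\item[(v)]
  Let $p = 2$. Then $x$ is separated if and only if it is not rich,
  and this holds if and only if $x \notin [x,G]$.
  Moreover, $x$ is rich in $G$ if and only if its image is rich in $\Gbar$.
\end{itemize}
\end{lem}

\begin{proof}
Parts (i) and (ii) follow by restriction and inflation,
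and (iii) follows from Clifford's theorem.
In (iv), the restriction of $\lambda$ to $\langle x^G \rangle$ has order $p$,
and we can take its kernel. The converse is clear,
and the last claim follows from (iii).

If an involution $x$ acts fixed point freely on a nonzero module then it acts
as $-1$. Thus $[x,G]$ acts trivially, and $x \notin [x,G]$.
If $x \notin [x,G]$ then $[x,G]$ has index $2$ in $\langle x^G \rangle$ and is
disjoint from $x^G$, so that $x$ is separated.
In this case we also have $x \notin [x,G]O(G)$,
since $x$ has order $2$ modulo $[x,G]$.
Together with (ii) and (iv), this proves (v).
\end{proof}

The next result is a partial converse of~(iv).
The Fermat primes in its proof are the exceptional case known from the
theorems of Hall and Higman~\cite{HH} and Shult~\cite{Shult}.
The point is to find one linear character that works for all elements of $X$.

\begin{prop}\label{prop:linear}
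Let $p$ be an odd prime, and let $N$ be a solvable group with a normal
$p$-complement, generated by a normal subset $X$ of elements of order $p$.
Suppose that all elements of $X$ act fixed point freely on an irreducible
$\C N$-module $V$.
Then $N$ has a linear character $\lambda$ with $\lambda(x) \neq 1$ for all
$x \in X$. If $|N|$ is odd then $\dim V = 1$.
\end{prop}

\begin{proof}
We may assume that $V$ is faithful. Let $\theta$ be its character.
An element of order $p$ which moves a block of a system of imprimitivity
fixes a nonzero vector. Since $X$ generates $N$, the module $V$ is primitive.

Let $K$ be the normal $p$-complement.
Then $\theta_K$ is a multiple of an $N$-invariant $\varphi \in \Irr(K)$,
and $\varphi$ has a unique extension $\hat\varphi$ to $N$ whose determinantal
order is prime to $p$ \cite[Corollary~6.28]{Isaacs}.
By Gallagher's theorem, $\theta = \hat\varphi\beta$ with $\beta \in \Irr(N/K)$.
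As $\beta$ is monomial and $\theta$ is primitive, $\beta$ is linear.
In particular, $K$ is irreducible on $V$.

Let $x \in X$. By uniqueness, $\hat\varphi$ is invariant under the Galois
automorphisms that fix all roots of unity of order prime to $p$.
Hence all primitive $p$-th roots of unity occur with the same multiplicity $a$
as eigenvalues of $x$ in a representation affording $\hat\varphi$.
On the other hand, $\beta(x)^{-1}$ does not occur.
If $a = 0$ then $x$ lies in $Z := Z(N)$, and $\beta(x) \neq 1$.
If $a > 0$ then
\begin{equation}\label{eq:type2}
  \beta(x) = 1, \qquad \theta(1) = (p-1)a, \qquad \theta(x) = -a.
\end{equation}
If $X \subseteq Z$ then $\dim V = 1$, and we take $\lambda = \theta$.
So let $x \in X \setminus Z$; then (\ref{eq:type2}) holds.

Let $F$ be the Fitting subgroup of $N$, and set $W := F/Z$.
As $N$ is primitive, $Z(F) = Z$, the group $W$ is a direct product of
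elementary abelian groups, and commutators define a nondegenerate alternating
pairing on $W$ (cf.~\cite[Corollary~1.10]{MW}).
Since $O_p(N)$ centralizes $K$, it lies in $Z$, and $W$ is a $p'$-group.
If $x$ centralized $W$ then it would centralize $F$,
and hence lie in $C_N(F) = Z$. Thus $[W,x] \neq 1$.

Write $V = V_1 \otimes V_2$, where $F$ acts irreducibly on $V_1$ and trivially
on $V_2$. Then $\dim V_1 = |W|^{1/2}$, and a transversal of $Z$ in $F$ is a
basis of $\End(V_1)$.
We have $x = x_1 \otimes x_2$ with $x_1^p = 1$ and $x_2^p = 1$.
Conjugation by $x_1$ on $\End(V_1)$ has trace $|\mathrm{tr}\, x_1|^2$,
and the above basis shows that this is at most $|C_W(x)|$. Therefore
\[
  p - 1 = \theta(1)/|\theta(x)| \geq [W : C_W(x)]^{1/2} = |[W,x]|^{1/2}.
\]
Consider a nontrivial Sylow $q$-subgroup of $[W,x]$.
The pairing is nondegenerate on it, so its order is $q^{2m}$ for some
$m \geq 1$. Since $x$ fixes none of its nontrivial elements,
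$p$ divides $q^{2m}-1$, so that $q^m \geq p-1$.
We conclude that $q^m = p-1$ and $|[W,x]| = q^{2m}$.
Hence $q = 2$, and $|N|$ is even.
Moreover, $[W,x]$ is an $\F_2$-space whose dimension $d = 2m$ is the
multiplicative order of $2$ modulo $p$.

Let $P$ be a Sylow $p$-subgroup of $N$, and let $W_1, \ldots, W_r$ be the
nontrivial summands in a decomposition of $O_2(W)$ into irreducible
$\F_2P$-modules.
The field $k_i := \End_P(W_i)$ contains the centre of $P/C_P(W_i)$,
hence $[k_i : \F_2] \geq d$.
For $x \in (X \cap P) \setminus Z$, the $[W_i,x]$ are $k_i$-spaces whose
$\F_2$-dimensions add up to $d$.
So exactly one of them is nonzero, and it has dimension $1$ over $k_i$.
Thus the $k_i$-determinant of $x$ on $W_i$ differs from $1$ for exactly one $i$.
Embed each $k_i^\times$ into $\C^\times$ and multiply these determinants.
This gives a linear character $\gamma$ of $N/K \cong P$ which is trivial on
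$X \cap Z$ and nontrivial on each element of $X \setminus Z$.
By (\ref{eq:type2}), $\lambda := \beta\gamma$ is as required.
\end{proof}

\begin{cor}\label{cor:oddorder}
Let $x$ be an element of order $3$ which normalizes a subgroup $K$ of order
prime to $6$. If $x$ acts fixed point freely on a
$\C[K\langle x \rangle]$-module $V$ then $[K,x]$ acts trivially on $V$.
\end{cor}

\begin{proof}
Apply Proposition~\ref{prop:linear} to the normal closure
$N = [K,x]\langle x \rangle$ of $x$ in $K\langle x \rangle$.
All irreducible constituents of $V_N$ are linear,
and $[K,x] = [K,x,x] \leq N'$.
\end{proof}

\section{Blocking vectors}\label{sect:odd}

\begin{definition}
Let $M$ be an $\F_pA$-module. A nonzero vector $v \in M$ is \emph{blocking}
if every linear form on $M$ vanishes at some element of the $A$-orbit of $v$.
\end{definition}

If $v$ is blocking for a subgroup $A_0$ of $A$, in an $A_0$-invariant subspace
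of $M$, then $v$ is blocking in $M$.
The link between fixed vectors and coverings by conjugate hyperplanes is well
known, cf.~\cite[Section~2.3]{Zal}.

\begin{lem}\label{lem:unipotent}
An irreducible $\F_pA$-module on which some $p$-element $u \in A$ acts
nontrivially contains a blocking vector.
\end{lem}

\begin{proof}
Choose $v$ with $w := v(u-1) \neq 0$ and $w(u-1) = 0$.
Then $vu^ka = va + k\,wa$ for all $a \in A$ and all integers $k$.
A linear form without a zero on the orbit of $v$ must therefore vanish at each
$wa$. These vectors span the module, so there is no such form.
\end{proof}

\begin{lem}\label{lem:section}
Let $p$ be odd, and let $P$ be a $p$-subgroup of $G$ which contains no rich
element of $G$. Let $Y \unlhd A \leq N_G(P)$ with $Y = O^p(Y)$ and
$[P,Y] \neq 1$. Then $P$ has an $A$-invariant section $M$ which is an
$\F_pA$-module with the following properties.
\begin{itemize}
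\item[(i)]
  $M_0 := C_M(Y)$ is the unique maximal submodule of $M$,
  and $Y$ acts nontrivially on $M/M_0$.
\item[(ii)]
  No vector in $M \setminus M_0$ is blocking.
\item[(iii)]
  If a normal $p'$-subgroup $Q$ of $A$ with $Q \leq Y$ acts nontrivially on $M$
  then $M_0 = 0$, i.~e., $M$ is irreducible.
\end{itemize}
\end{lem}

\begin{proof}
Let $B$ be minimal among the $A$-invariant subgroups of $P$ that are not
centralized by $Y$. As $Y$ is generated by $p'$-elements, $B = [B,Y]$.
By Thompson's theorem \cite[Theorem~5.3.13]{Gor}, $B$ has a characteristic
subgroup of exponent $p$ on which every nontrivial $p'$-automorphism of $B$ acts
nontrivially. So $B$ has exponent $p$. Set $M := B/B'$.
Then $M = [M,Y]$, and $Y$ centralizes every proper submodule. This proves (i).

Let $x \in B$ have its image $v$ in $M \setminus M_0$.
Then $B = \langle x^{BA} \rangle$, and $x$ is not rich in $BA$.
By Lemma~\ref{lem:basic}~(iii) and Proposition~\ref{prop:linear},
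some linear character of $B$ is nontrivial on all elements of $x^{BA}$.
Thus $v$ is not blocking.

In (iii), the submodule $[M,Q]$ is not contained in $M_0$.
Hence it equals $M$, and $M_0 \leq C_M(Q) = 0$.
\end{proof}

\begin{cor}\label{cor:Qu}
Let $P$ be as in Lemma~\ref{lem:section}. If a $p$-element $u$ of $N_G(P)$
normalizes a $p'$-subgroup $Q$ of $N_G(P)$ then $[Q,u]$ centralizes $P$.
\end{cor}

\begin{proof}
Otherwise Lemma~\ref{lem:section}, with $A = Q\langle u \rangle$ and
$Y = [Q,u]$, yields an irreducible module without blocking vectors on which
$Y$ acts nontrivially. Then $u$ acts nontrivially as well,
contrary to Lemma~\ref{lem:unipotent}.
\end{proof}

\begin{prop}\label{prop:radical}
Let $p$ be odd, and suppose that no element of order $p$ in $R := R(G)$ is rich
in $G$. Then $R$ has $p$-length at most $1$,
and all elements of order $p$ in $R$ are separated in $G$.
\end{prop}

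\begin{proof}
Set $R_1 := O_{p',p}(R)$ and $R_2 := O_{p',p,p'}(R)$.
Let $P$ be a Sylow $p$-subgroup of $R_1$, set $S := N_R(P)$,
and let $Q$ be a Hall $p'$-subgroup of $S \cap R_2$.
Two Frattini arguments give $R_2 = R_1Q$ and $R = R_1N_S(Q)$.
Let $u$ be a $p$-element of $N_S(Q)$.
By Corollary~\ref{cor:Qu}, $[Q,u] \leq C_R(P)$.
By the Hall--Higman lemma, $C_R(P) \leq R_1$, and $R_2/R_1$ contains its
centralizer in $R/R_1$. Hence $u \in R_2$, so that $u \in R_1$.
Thus $R/R_1$ is a $p'$-group.

If $x \in R$ has order $p$ then $\langle x^G \rangle \leq R_1$ has a normal
$p$-complement. Now Lemma~\ref{lem:basic}~(iii) and
Proposition~\ref{prop:linear} show that $x$ is separated.
\end{proof}

We need more precise information for the primes $3$ and $5$.

\begin{lem}\label{lem:twogroups}
Let $P$ be a $3$-subgroup of $G$ which contains no rich element of $G$,
and let $T$ be a $2$-subgroup of $N_G(P)$.
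Then no $T$-composition factor of $P$ contains a blocking vector.
\end{lem}

\begin{proof}
We first prove the following claim.
\emph{A faithful irreducible $\F_3$-module $W$ of a $2$-group $S$ has no
blocking vector if and only if $S$ embeds into the dihedral group $D_8$.}

Note that $Z(S)$ is cyclic. If $S$ embeds into $D_8$ then either $\dim W = 1$,
or $\dim W = 2$ and $S \in \{C_4, D_8\}$ has two orbits of length $2$ on the
four lines of $W$. In both cases no vector is blocking.

Conversely, suppose that no vector is blocking.
The faithful irreducible $\F_3$-modules of $C_8$ and $Q_8$ have dimension $2$,
with transitive action on the lines.
So $S$ has no subgroup $C_8$ or $Q_8$.
The only $2$-groups of order at most $16$ with this property and with cyclic
centre are $1$, $C_2$, $C_4$ and $D_8$.
This proves the claim if $|S| \leq 16$, in particular if $\dim W \leq 2$.

Assume that $\dim W > 2$. A Sylow $2$-subgroup of $\GL(W)$ is a direct product
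of iterated wreath products $SD_{16} \wr C_2 \wr \cdots \wr C_2$,
and possibly a factor $C_2$ acting on a line~\cite{CF}.
Passing to the group induced on a block of dimension $4$ by its stabilizer,
we may assume that $W = W_1 \oplus W_2$, where the $W_i$ have dimension $2$ and
are interchanged by some $t \in S$.
The stabilizer $S_0$ of $W_1$ induces $C_4$ or $D_8$ on each $W_i$.
We have $|S| > 16$ by the case already treated,
so $S_0$ is not faithful on $W_1$.
The kernel acts on $W_2$ as a nontrivial normal subgroup of $C_4$ or $D_8$.
Hence $S$ contains the map $w_1 + w_2 \mapsto w_1 - w_2$.

Choose nonzero $v_i \in W_i$ such that the lines spanned by $v_1$ and $v_2t$
lie in different $S_0$-orbits, and write $(v_1+v_2)g = w_1(g) + w_2(g)$ with
$w_i(g) \in W_i$. For $i = 1, 2$, each line of $W_i$ is spanned by $w_i(g)$ for
exactly a quarter of all $g \in S$.
Let $\lambda$ be a linear form without a zero on the orbit of $v_1+v_2$.
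Then $\lambda(w_1(g)) \pm \lambda(w_2(g)) \neq 0$ for both signs.
Thus, for each $g$, exactly one of the two values $\lambda(w_i(g)) \in \F_3$ is
nonzero. But the proportion of those $g$ with $\lambda(w_i(g)) \neq 0$ is $0$ or
$3/4$, and two such numbers cannot have sum $1$. The claim follows.

Now let $W$ be a $T$-composition factor of $P$.
We may assume that $S := T/C_T(W)$ is nontrivial,
and that no proper $T$-invariant subgroup of $P$ has a composition factor
isomorphic to $W$. Then $P/\Phi(P) \cong W$ by Maschke's theorem,
so $C_T(W)$ centralizes $P$.
Let $Y/C_T(W)$ be the unique minimal normal subgroup of $S$.
Lemma~\ref{lem:section} with $A = T$ yields a faithful irreducible
$\F_3S$-module without blocking vectors.
By the claim, $S$ embeds into $D_8$, and $W$ has no blocking vector.
\end{proof}

\begin{lem}\label{lem:five}
Let $P$ be a $5$-subgroup of $G$ which contains no rich element of $G$,
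and let $A \leq N_G(P)$ with $A/\Phi(A) \cong A_5$. Then $A$ centralizes $P$.
\end{lem}

\begin{proof}
The group $A$ is perfect and is generated by $5$-elements.
Assume that $[P,A] \neq 1$, and take $M$ from Lemma~\ref{lem:section},
with $Y = A$. By Lemma~\ref{lem:unipotent}, $M$ is not irreducible.
Hence $O_{5'}(\Phi(A))$ acts trivially on $M$.
The group $S := O_5(\Phi(A))$ acts trivially on $M/M_0$ and on $M_0$.
Thus $ws^k = w + k[w,s]$ for $w \in M$ and $s \in S$.
The orbit of a vector $v \in M \setminus M_0$ spans $M$,
so a linear form without a zero on this orbit vanishes on $[M,S]$.

It follows that $\widetilde{M} := M/[M,S]$ is an $\F_5A_5$-module which has no
blocking vector outside its radical.
Its head is simple and nontrivial, and $A_5$ acts trivially on its radical.
The radical is nonzero, again by Lemma~\ref{lem:unipotent}.
The injective hull of the trivial $\F_5A_5$-module is the permutation module
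$\F_5^5$, which is uniserial with absolutely irreducible factors of dimensions
$1, 3, 1$. So $\Ext^1(V,\F_5)$ has dimension $1$ if $V$ is the simple module of
dimension $3$, and is zero for all other simple modules $V$.
Therefore $\widetilde{M}$ is isomorphic to the submodule of vectors with
coordinate sum $0$ in $\F_5^5$.

The vector $(2,-1,-1,0,0)$ lies outside the radical of this module,
and its orbit consists of all its rearrangements.
Given $a_1, \ldots, a_5 \in \F_5$, either three of them are equal,
or they take at least three values.
Any three distinct elements of $\F_5$ form an arithmetic progression in some
order. So in both cases $2a_i = a_j + a_k$ for suitable distinct $i, j, k$.
Thus our vector is blocking, a contradiction.
\end{proof}

\begin{prop}\label{prop:central}
Let $D$ be a perfect group such that $D/O(D)$ is a direct product of groups
$\SL(2,q_i)$ with odd $q_i \geq 5$.
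Let $p = 3$, or let $p = 5$ and $q_i \in \{5,9\}$ for all $i$.
If no element of order $p$ in $O(D)$ is rich in $D$ then $O(D)$ has a normal
$p$-complement $K$, and $O(D)/K \leq Z(D/K)$.
\end{prop}

\begin{proof}
Let $P$ be a Sylow $p$-subgroup of $O(D)$. Then $D = O(D)N_D(P)$.
Let $L$ be one of the direct factors.
If $p = 3$, let $U$ be the preimage in $N_D(P)$ of a subgroup $\SL(2,3)$ of $L$,
and let $Q \cong Q_8$ be a Sylow $2$-subgroup of $U$.
By the Frattini argument, $N_U(Q)$ contains a $3$-element $u$ with $[Q,u] = Q$.
So $Q$ centralizes $P$, by Corollary~\ref{cor:Qu}.
If $p = 5$, let $A \leq N_D(P)$ be minimal subject to mapping onto a given
subgroup $\SL(2,5)$ of $L$. Then $A \cap O(D) \leq \Phi(A)$ and
$A/\Phi(A) \cong A_5$. So $A$ centralizes $P$, by Lemma~\ref{lem:five}.

Let $C$ be the intersection of the centralizers of those chief factors of $D$
that are $p$-groups and lie below $O(D)$.
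Then $C_D(P) \leq C \unlhd D$, so the image of $C$ in $D/O(D)$ contains a
noncentral element of each direct factor.
Thus $D = C\,O(D)$, and $C = D$ since $D$ is perfect.
Hence $O(D)$ has a normal $p$-complement $K$, and $O(D)/K$ is hypercentral in
$D/K$. Gr\"un's lemma completes the proof.
\end{proof}

\section{Involutions}\label{sect:inv}

Let $Z$ be a central $2$-subgroup of a group $B$ such that $B/Z$ is an
elementary abelian $2$-group, and set $Z^2 := \{z^2 : z \in Z\}$.
Squaring induces a quadratic map $B/Z \to Z/Z^2$.
If it has a nontrivial zero, say $b^2 = z^2$ with $b \notin Z$ and $z \in Z$,
then $bz^{-1}$ is an involution in $B \setminus Z$.
We combine this familiar observation with the Chevalley--Warning theorem,
by which $r$ quadratic forms on an $\F_2$-space of dimension greater than $2r$
have a common nontrivial zero.

Groups with all involutions central were studied by Griess~\cite{Griess},
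to whom the next lemma goes back. Here is a short deduction from the
classification.

\begin{lem}\label{lem:griess}
Let $L$ be a quasisimple group whose centre $Z$ is a $2$-group containing all
involutions of $L$. Then $L \cong \SL(2,q)$ with odd $q \geq 5$,
or $L \cong 2.A_7$.
\end{lem}

\begin{proof}
If $Z$ is cyclic then the Sylow $2$-subgroups of $L$ are generalized
quaternion. Thus $|Z| = 2$, and the simple group $L/Z$ has dihedral Sylow
$2$-subgroups. By~\cite{GW}, it is $\PSL(2,q)$ with $q$ odd or $A_7$,
and the result follows.

Otherwise, the list of Schur multipliers~\cite{ATLAS} shows that $Z$ has rank
$2$ and that $L/Z$ is one of $\Sz(8)$, $\PSL(3,4)$, $\PSU(6,2^2)$,
$\POmega^+(8,2)$, ${}^2E_6(2)$, or $\POmega^+(4m,q)$ with $m \geq 2$ and $q$ odd.
For an elementary abelian $2$-subgroup $V$ of $L/Z$, the squaring map
$V \to Z/Z^2$ has no nontrivial zero. Hence $|V| \leq 2^4$,
which leaves only $\Sz(8)$ and $\PSL(3,4)$.
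These groups have one class of involutions, and we can choose $|V| = 8$.
The squaring map is then constant on the nontrivial elements of $V$.
Composing it with a suitable linear form, we get a quadratic form on $\F_2^3$
without a nontrivial zero, which is impossible.
\end{proof}

\begin{lem}\label{lem:forms}
Let $H = O^2(H)$, and let $V$ be a nontrivial irreducible $\F_2H$-module.
If the $H$-invariant quadratic forms $V \to \F_2$ have no common nontrivial
zero then $H/C_H(V)$ is cyclic.
\end{lem}

\begin{proof}
Set $k := \End_H(V)$, $f := [k:\F_2]$ and $n := \dim_k V$.
Let $\mathcal{Q}$ and $\mathcal{B}$ be the $\F_2$-spaces of invariant quadratic
and bilinear forms. Polarization maps $\mathcal{Q}$ injectively into
$\mathcal{B}$, since $V$ has no nonzero invariant linear form.
By Schur's lemma, $\dim \mathcal{B} \leq f$.
Chevalley--Warning gives $nf \leq 2 \dim \mathcal{Q} \leq 2f$.
If $n = 1$ then $H/C_H(V) \leq k^\times$ is cyclic.

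Let $n = 2$. Then polarization is bijective.
Fix $0 \neq b \in \mathcal{B}$, and for $a \in k$ let $Q_a \in \mathcal{Q}$
have the polar form $(v,w) \mapsto b(av,w)$.
The map $a \mapsto Q_a$ is additive. So there are $H$-invariant $k$-valued
functions $Q$ and $\beta$ with
\[
  Q_a(v) = \Tr(aQ(v)), \qquad b(av,w) = \Tr(a\beta(v,w))
  \qquad \textrm{for all } a \in k,
\]
where $\Tr$ is the trace from $k$ to $\F_2$.
Here $\beta$ is nondegenerate and $k$-linear in the first argument,
and $\beta(v,w) = Q(v+w) + Q(v) + Q(w)$. Thus $\beta$ is $k$-bilinear.
For $c \in k$, the invariant forms $v \mapsto Q_a(cv)$ and $Q_{ac^2}$ have the
same polar form, so they coincide. Hence $Q(cv) = c^2Q(v)$,
and $Q$ is a nondegenerate quadratic form over $k$.
Its isometry group has a cyclic subgroup of index $2$,
and this subgroup contains $H/C_H(V)$ because $H = O^2(H)$.
\end{proof}

\begin{prop}\label{prop:inv}
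Let $G$ be a group with $O(G) = 1$ and without rich involutions,
and set $H := O^2(G)$.
\begin{itemize}
\item[(i)]
  $G^\infty$ is a direct product of groups $\SL(2,q_i)$, with odd
  $q_i \geq 5$, and groups $2.A_7$. Each factor is normalized by $H$.
\item[(ii)]
  The derived subgroup of $C_H(G^\infty)$ is a $2$-group.
\end{itemize}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:basic}~(v), no involution $x$ lies in $[x,G]$.

\textit{Step 1: $H$ centralizes each of its abelian normal $2$-subgroups $A$.}
Otherwise some $g \in H$ of odd order acts nontrivially on $A$,
and $[\Omega_1(A),g]$ contains an involution $x$.
The $\langle g \rangle$-submodule $U$ generated by $x$ satisfies
$U = [U,g] = [x,\langle g \rangle]$, so that $x \in [x,G]$.

\textit{Step 2: If $N \unlhd H$ and $N = O^2(N) \leq H'$ then $N$ centralizes
$O_2(H)$.}
Otherwise let $B$ be minimal among the normal $2$-subgroups of $H$ that are not
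centralized by $N$. Then $B = [B,N] \leq N$.
Hence $Z := C_B(N)$ is abelian, and $Z \leq Z(H)$ by Step~1.
Every normal subgroup of $H$ properly contained in $B$ lies in $Z$.
So $V := B/Z$ is a chief factor of $H$, on which $N$ acts nontrivially.
As $N \leq H'$, the group $H/C_H(V)$ is nonabelian.
The squaring map $V \to Z/Z^2$ is $H$-invariant,
so it has a nontrivial zero by Lemma~\ref{lem:forms}.
Thus there is an involution $x \in B \setminus Z$.
The normal subgroup $[x,H]$ of $H$ lies in $B$ but not in $Z$.
Hence $x \in B = [x,H]$, a contradiction.

\textit{Step 3.}
Let $L_1, \ldots, L_n$ be the components of $G$, and let $E \leq H$ be their
product. Each $Z(L_i)$ is a $2$-group.
A noncentral involution $x$ of $L_i$ would lie in $[x,L_i] = L_i$.
So Lemma~\ref{lem:griess} applies to $L_i$.
In particular, $Z(L_i) = \langle z_i \rangle$ has order $2$,
and $z_i = y_i^2$ for some $y_i \in L_i$.
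If the product $E$ is not direct then $\prod_{i \in I} z_i = 1$ for some
nonempty set $I$. Then $y := \prod_{i \in I} y_i$ is an involution,
and $[y,E]$ contains $L_i$ for all $i \in I$, hence contains $y$.
This shows that the product is direct.
By Step~1, $H$ fixes each $z_i$, so it normalizes each $L_i$.

Set $C := C_H(E)$. By Step~2, $O^2(C')$ centralizes $O_2(H)E$,
the generalized Fitting subgroup of $H$.
Hence it lies in the centre of this subgroup, which is a $2$-group.
So $O^2(C') = 1$, and $C'$ is a $2$-group.
The outer automorphism groups of the $L_i$ are solvable,
so $H/EC$ is solvable. Therefore $E = G^\infty$.
\end{proof}

\begin{cor}
A perfect group $G$ has no diameter three subgroup of order $2$ if and only if
$\Gbar$ is a direct product of groups $\SL(2,q_i)$, with odd $q_i \geq 5$,
and groups $2.A_7$.
\end{cor}

\begin{proof}
All involutions of such a direct product are central.
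Now use Lemma~\ref{lem:basic}~(v) and Proposition~\ref{prop:inv}.
\end{proof}

\section{Groups without diameter three subgroups}\label{sect:main}

We can now treat arbitrary finite groups.

\begin{thm}\label{thm:main}
A finite group $G$ has no diameter three subgroup if and only if the following
three conditions hold, where $\Gbar = G/O(G)$.
\begin{itemize}
\item[(a)]
  $\Gbar^\infty = L_1 \times \cdots \times L_n$ with $n \geq 0$,
  where each $L_i$ is isomorphic to $\SL(2,5)$ or $\SL(2,9)$.
\item[(b)]
  If $L_i \cong \SL(2,5)$ then $L_i$ has at most two conjugates in $\Gbar$.
  If $L_i \cong \SL(2,9)$ then $L_i$ is normal in $\Gbar$, and its two classes
  of elements of order $3$ are not fused in $\Gbar$.
\item[(c)]
  Every involution of $G$ and every element of odd prime order in $R(G)$
  is separated in $G$.
\end{itemize}
If (a) or (b) fails then $G$ has a diameter three subgroup of order $2$ or $3$.
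\end{thm}

We begin with the last assertion. For odd $q \geq 5$, the Schur multiplier of
$\SL(2,q)$ is trivial unless $q = 9$.
The covering group of $\SL(2,9)$ is $6.A_6$,
whose Sylow $3$-subgroups are extraspecial of order $27$ and exponent $3$.
The covering group of a direct product of perfect groups is the direct product
of their covering groups.

\begin{lem}\label{lem:ab}
If $G$ has no rich element of order $2$ or $3$ then (a) and (b) hold.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:basic}~(v), Proposition~\ref{prop:inv} applies to $\Gbar$.

Let $L \leq \Gbar$ be a direct product of groups $\SL(2,q_i)$ with odd
$q_i \geq 5$, and let $\hat{L}$ be its covering group.
Let $D$ be the last term of the derived series of the preimage of $L$ in $G$,
so that $D/O(D) \cong L$.
By Proposition~\ref{prop:central}, $O(D)$ has a normal $3$-complement $K$,
and $D/K$ is a quotient of $\hat{L}$.
In particular, each element of order $3$ in $L$ lifts to an element of order $3$
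in $D$. We will use the following statement twice.
\begin{itemize}
\item[$(\ast)$]
  Let $X$ be a normal subset of $D$ which consists of elements of order $3$ and
  whose image generates $L$. If all elements of $X$ act fixed point freely on
  an irreducible $\C D$-module $V$ then $K$ acts trivially on $V$.
\end{itemize}
Indeed, $X$ generates $D$ because $D$ is perfect.
By Corollary~\ref{cor:oddorder}, $[K,D]$ acts trivially on $V$.
By Gr\"un's lemma, $D/[K,D]$ is a perfect central extension of $L$.
As the multiplier of $L$ is a $3$-group, we get $K = [K,D]$.
This proves $(\ast)$.

Assume that (a) fails. Since $2.A_7$ contains $\SL(2,7)$, we can take
$L \cong \SL(2,q)$ with $q$ odd and $q \notin \{3,5,9\}$. Then $D/K \cong L$.
The proof of \cite[Lemma~5.4]{BHHK} shows that $L$ has a rich element of order
$3$. Let $x \in D$ be a lift of order $3$.
As $x$ is not rich in $D$, it acts fixed point freely on some irreducible
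$\C D$-module. By $(\ast)$, this is a module for $L$, a contradiction.
So (a) holds.

Next let $L = L_1 \times \cdots \times L_r$ be the product over one
$\Gbar$-orbit of factors. Then $D \unlhd G$.
Choose any element $\bar{x} \in L$ of order $3$, lift it to an element $x \in D$
of order $3$, and set $X := x^G$. The image of $X$ generates $L$.
By Lemma~\ref{lem:basic}~(iii) and $(\ast)$, all elements of $X$ act fixed point
freely on an irreducible module $V$ of $D/K$.
We view $V$ as a module for $\hat{L}$.

Suppose that $L_i \cong \SL(2,9)$, and let $c$ be a central element of order
$3$ in the corresponding factor $6.A_6$ of $\hat{L}$.
Some $y \in X$ has a nontrivial component in $L_i$,
and then $y$ and $yc$ act as conjugate operators on $V$.
If $c$ acted as a scalar other than $1$ then $y$ would have all three cube roots
of unity as eigenvalues. So $c$ acts trivially.

Thus $V = V_1 \otimes \cdots \otimes V_r$ with irreducible $\C L_i$-modules
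$V_i$. Let $I$ be the set of those $i$ for which $V_i$ is nontrivial.
For $i \in I$, an element of order $3$ in $L_i$ has at least two distinct
eigenvalues on $V_i$, and a tensor product of two such operators has all three.
Hence each $\Gbar$-conjugate $(y_1, \ldots, y_r)$ of $\bar{x}$ satisfies
$y_i \neq 1$ for exactly one $i \in I$, and this $y_i$ acts fixed point freely
on $V_i$.

If $r \geq 3$, choose $\bar{x}$ with exactly one trivial component.
Then $|I \setminus \{j\}| = 1$ for all $j \in \{1, \ldots, r\}$,
which is impossible. So $r \leq 2$.

Finally let $L_1 \cong \SL(2,9)$. Its Sylow $3$-subgroups are not cyclic,
so its two classes of elements of order $3$ cannot both act fixed point freely
on $V_1$. If $r = 1$, it follows that they are not fused.
Assume that $r = 2$, and let $g \in \Gbar$ interchange $L_1$ and $L_2$.
Choose $\bar{x} = (x_1,x_2)$ such that $x_1$ and $x_2^g$ represent the two
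classes of $L_1$. Then $|I| = 1$.
Replacing $V$ by its $g$-conjugate if necessary, we have $I = \{1\}$.
Now both $x_1$ and $x_2^g$ act fixed point freely on $V_1$, a contradiction.
\end{proof}

\begin{proof} (of Theorem~\ref{thm:main})
If $G$ has no rich element then (a) and (b) hold by Lemma~\ref{lem:ab},
and (c) holds by Lemma~\ref{lem:basic}~(v) and Proposition~\ref{prop:radical}.

Conversely, suppose that (a), (b) and (c) hold.
Then neither the involutions of $G$ nor the elements of prime order in $R(G)$
are rich. Let $x \in G \setminus R(G)$ have odd prime order $p$,
and let $\bar{x}$ be its image in $\Gbar$.
We have to show that $x$ is not rich.

Set $E := \Gbar^\infty$, $H := O^2(\Gbar)$ and $C := C_H(E)$.
By Proposition~\ref{prop:inv}, $H$ normalizes each $L_i$, and $C'$ is a
$2$-group. In particular, the preimage $C_1$ of $C$ in $G$ lies in $R(G)$.
The outer automorphism groups of the $L_i$ are $2$-groups, so $H = EC$.
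Write $\bar{x} = yc$ with $p$-elements $y \in E$ and $c \in C$.
Since $E \cap C = Z(E)$ is a $2$-group, we have $y^p = c^p = 1$.
Moreover $y \neq 1$, so that $p \in \{3,5\}$.

\textit{Case 1:} $c = 1$.

Write $y = (y_1, \ldots, y_n)$, and choose $i$ with $y_i \neq 1$.
By Lemma~\ref{lem:basic}~(ii) and~(iii), it suffices to find an irreducible
$\C E$-module on which all $\Gbar$-conjugates of $y$ act fixed point freely.
The factors not mentioned below will act trivially.

The group $\SL(2,9)$ has two irreducible characters of degree $4$.
Both have the value $-1$ on the elements of order $5$,
and on each class of elements of order $3$ one of them has the value $-2$.
By (b), one of the two corresponding modules works if $L_i \cong \SL(2,9)$.

Let $L_i \cong \SL(2,5)$, and let $V_i$ be an irreducible module of dimension
$2$. All nontrivial elements of $L_i$ act fixed point freely on it.
We take $V_i$ if $L_i$ is normal, or if its other conjugate $L_j$ has
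$y_j \neq 1$. If $y_j = 1$ then each conjugate of $y$ has exactly one nontrivial
component in $L_i \times L_j$, and we take $V_i \otimes V_j$.

\textit{Case 2:} $c \neq 1$ and $p = 3$.

Since $H'/E$ is a $2$-group, $\bar{x} \in H \setminus H'$.
So $\Gbar$ has a chief factor $W = H_1/H_2$ with $H' \leq H_2 < H_1 \leq H$ and
$\bar{x} \in H_1 \setminus H_2$. It is a $3$-group centralized by $H$.
Let $P$ be a Sylow $3$-subgroup of $C_1$, and let $T$ be a Sylow $2$-subgroup
of $N_G(P)$. As $G = C_1N_G(P)$, the group $T$ maps onto $\Gbar/H$.
So $T$ and $G$ have the same orbits on $W$.
As $H = H'C$, the group $P$ maps onto the Sylow $3$-subgroup of $H/H'$.
Thus $W$ is isomorphic to a $T$-composition factor of $P$.
By Lemma~\ref{lem:twogroups}, the vector $\bar{x}H_2 \in W$ is not blocking.
Hence $x$ is separated, by Lemma~\ref{lem:basic}~(ii) and~(iv).

\textit{Case 3:} $c \neq 1$ and $p = 5$.

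Set $D := G^\infty$. Then $D/O(D) \cong E$ and $O(D) \leq R(G)$.
The multiplier of $E$ is a $3$-group, so Proposition~\ref{prop:central} shows
that $O(D)$ is a $5'$-group. Hence $D \cap R(G)$ is a $5'$-group as well.
We have $x \in DR(G)$ and $x \notin D$.
Thus there is an element $x_1 \in R(G)$ of order $5$ with $x_1D = xD$.
By (c), $\langle x_1^G \rangle$ has a normal subgroup of index $5$ disjoint
from $x_1^G$. It contains the $5'$-group $\langle x_1^G \rangle \cap D$.
Therefore $xD$ is separated in $G/D$, and $x$ is separated in $G$.
\end{proof}

We record some special cases, of which the first two are immediate.

\begin{cor}\label{cor:factors}
A finite group with a nonabelian composition factor other than $A_5$ and $A_6$
has a diameter three subgroup of order $2$ or $3$.
\end{cor}

Neither prime can be omitted here, as $\SL(2,7)$ and $\Sz(8)$ show.

\begin{cor}\label{cor:solvable}
A solvable group has no diameter three subgroup if and only if all its elements
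of prime order are separated.
\end{cor}

By Proposition~\ref{prop:radical}, such a solvable group has $p$-length at most
$1$ for every odd prime $p$.

\begin{cor}\label{cor:perfect}
A perfect group $G$ has no diameter three subgroup if and only if
$G = K \rtimes E$, where
\begin{itemize}
\item[(i)]
  $E$ is a quotient of $\SL(2,5)^a \times (6.A_6)^b$ by a central
  $3$-subgroup, for some $a, b \geq 0$, and
\item[(ii)]
  $|K|$ is prime to $30$, and all elements of prime order in $K$ are separated
  in $G$.
\end{itemize}
\end{cor}

\begin{proof}
Suppose that $G$ has no diameter three subgroup.
By Theorem~\ref{thm:main} and Proposition~\ref{prop:central},
$O(G)$ is a $5'$-group with a normal $3$-complement $K$,
and $G/K$ has the form given in (i).
The extension splits by the Schur--Zassenhaus theorem, and (ii) follows
from~(c).

Conversely, (i) and (ii) imply (a) and (b).
An element of prime order which is an involution or lies in $R(G)$ either
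belongs to $K$ or has a nontrivial central image in $G/K$. So (c) holds, too.
\end{proof}

For quasisimple $G$ we have $K = 1$, and we recover the three exceptions of
\cite[Theorem~5.1]{BHHK}.

\section{Examples}\label{sect:examples}

\begin{example}
The groups $\SL(2,5) \wr C_2$ and $\SL(2,5) \wr C_4$ satisfy (a) and (c).
The first one has no diameter three subgroup.
The second one violates (b), so it has a diameter three subgroup of order $3$.
Thus (b) does not follow from the other two conditions.
\end{example}

\begin{example}
Let $G$ have no diameter three subgroup, let $p > |G|$ be a prime,
and let $M \neq 0$ be a finite $\F_pG$-module.
At most $|G| \cdot |M|/p < |M|$ linear forms have a zero on the orbit of a
given nonzero vector. So no vector is blocking,
and $M \rtimes G$ has no diameter three subgroup, by Lemma~\ref{lem:basic}.
If $G$ is nontrivial and perfect then we can take $M$ faithful with
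$M = [M,G]$, and $M \rtimes G$ is perfect again.
Iterating, we see that the group $K$ in Corollary~\ref{cor:perfect} can have
arbitrarily large Fitting length.
\end{example}

\begin{example}\label{ex:cyclic}
Let $G = C_p \wr C_n$, with base group $\F_p^n$.
The elements of prime order outside the base group are separated.
A nonzero vector $v \in \F_p^n$ is rich if and only if it is blocking,
that is, if and only if the cyclic shifts of the hyperplane $v^\perp$ cover
$\F_p^n$. So $G$ has a diameter three subgroup if and only if $\F_p^n$ has a
proper \emph{cyclically covering} subspace in the sense of Cameron, Ellis and
Raynaud~\cite{CER}.
The question for which pairs $(p,n)$ this happens is a subject of current
research, see~\cite{WS}, and we do not answer it here.
\end{example}

\begin{example}
Corollary~\ref{cor:solvable} does not hold for each element separately.
Let $U \cong 3^{1+2}_+ \rtimes \SL(2,3)$ be the Hessian reflection group in
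$\GL(3,\C)$, and let $\omega$ be a primitive cube root of unity.
The derived subgroup $U'$ has index $3$. It contains the scalar matrix
$z = \omega I$, whereas $y := \mathrm{diag}(\omega,\omega,\omega^2)$ lies in
$U \setminus U'$.
Consider the element $x := (y, y^{-1}, z, z)$ of the solvable group
$G := U \wr A_4$.
All conjugates of $x$ act fixed point freely on the natural module of the first
factor, so $x$ is not rich.

The normal closure of $[y,U']$ in $U$ is $U'$.
Hence $N := \langle x^G \rangle$ and $N'$ contain $(U')^4$.
The linear characters of $N$ thus come from linear forms on
$U^4/(U')^4 \cong \F_3^4$, where $x$ has the image $(1,-1,0,0)$.
This vector is blocking, because $A_4$ is doubly transitive and two of any four
elements of $\F_3$ coincide. So $x$ is not separated.
\end{example}

\begin{thebibliography}{99}

\bibitem{BHHK}
T.~Breuer, L.~H\'ethelyi, E.~Horv\'ath, and B.~K\"ulshammer.
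\newblock On Frobenius graphs of diameter $3$ for finite groups.
\newblock arXiv:2407.08040, 2024.

\bibitem{BHKS}
T.~Breuer, L.~H\'ethelyi, B.~K\"ulshammer, and M.~Sz\H{o}ke.
\newblock On the total character of a finite group.
\newblock arXiv:2607.02048, 2026.

\bibitem{CER}
P.~Cameron, D.~Ellis, and W.~Raynaud.
\newblock Smallest cyclically covering subspaces of $\F_q^n$, and lower bounds
  in Isbell's conjecture.
\newblock arXiv:1810.03485, 2018.

\bibitem{CF}
R.~Carter and P.~Fong.
\newblock The Sylow $2$-subgroups of the finite classical groups.
\newblock {\em J. Algebra}, 1:139--151, 1964.

\bibitem{ATLAS}
J.~H. Conway, R.~T. Curtis, S.~P. Norton, R.~A. Parker, and R.~A. Wilson.
\newblock {\em Atlas of finite groups}.
\newblock Oxford University Press, Eynsham, 1985.

\bibitem{Gor}
D.~Gorenstein.
\newblock {\em Finite groups}.
\newblock Harper \& Row, New York, 1968.

\bibitem{GW}
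D.~Gorenstein and J.~H. Walter.
\newblock The characterization of finite groups with dihedral Sylow
  $2$-subgroups. I--III.
\newblock {\em J. Algebra}, 2:85--151, 218--270, 354--393, 1965.

\bibitem{Griess}
R.~L. Griess, Jr.
\newblock Finite groups whose involutions lie in the center.
\newblock {\em Quart. J. Math. Oxford Ser. (2)}, 29:241--247, 1978.

\bibitem{HH}
P.~Hall and G.~Higman.
\newblock On the $p$-length of $p$-soluble groups and reduction theorems for
  Burnside's problem.
\newblock {\em Proc. London Math. Soc. (3)}, 6:1--42, 1956.

\bibitem{Isaacs}
I.~M. Isaacs.
\newblock {\em Character theory of finite groups}.
\newblock Academic Press, New York, 1976.

\bibitem{MW}
O.~Manz and T.~R. Wolf.
\newblock {\em Representations of solvable groups}.
\newblock Cambridge University Press, Cambridge, 1993.

\bibitem{Shult}
E.~E. Shult.
\newblock On groups admitting fixed point free abelian operator groups.
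\newblock {\em Illinois J. Math.}, 9:701--720, 1965.

\bibitem{WS}
X.~Wang and M.~Shi.
\newblock Cyclic codes and cyclically covering subspaces.
\newblock arXiv:2607.24351, 2026.

\bibitem{Zal}
A.~E. Zalesski.
\newblock Fixed point free actions of group elements in linear groups and finite
  group representations.
\newblock arXiv:2509.24018, 2025.

\end{thebibliography}

\end{document}
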